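\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,enumitem}
\usepackage[top=3cm,bottom=3cm,left=2.5cm,right=2.5cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\ps}{\mathcal{P}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\Rem}{\mathrm{Rem}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\nn}[1]{\llbracket #1\rrbracket}
\newcommand{\head}[1]{\medskip\textbf{\emph{#1}}}
\newcommand{\step}[2]{\medskip\emph{\textbf{Step #1.} #2.}}

\numberwithin{equation}{section}
\setlist[enumerate]{label=(\roman*)}
\newtheorem{theorem}{Theorem}[section]
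\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}{Assumption}
\renewcommand{\theassumption}{(A.\arabic{assumption})}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{\bf Laplace method for mean-field diffusions: sharp large deviations and conditional fluctuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Exact asymptotics, including the prefactor, are proved for rare events and exponential moments of a mean-field system of diffusions on the torus.
The diffusion matrix depends on the position and on the empirical measure, and it can be degenerate.
For arbitrary smooth coefficients, a single equivalent describes the tail of an observable from the scale of the central limit theorem up to deviations of order one.
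For a class of noises containing the elliptic and kinetic ones, every smooth exponential moment is equivalent to a finite-dimensional Laplace integral, with no assumption on the minimisers.
At a non-degenerate minimiser the prefactor is a Fredholm determinant, and we obtain a Bahadur--Rao formula together with a central limit theorem conditional on the rare event.
\end{abstract}

\tableofcontents

\section{Introduction}

We study $N$ diffusions on the torus $\T^d$, coupled through their empirical measure:
\begin{equation}\label{eq:sys}
\d X^{i}_t=b(X^{i}_t,\pi^N_t)\,\d t+\sigma(X^{i}_t,\pi^N_t)\,\d B^i_t,\qquad \pi^N_t:=\frac1N\sum_{i=1}^N\delta_{X^{i}_t},\qquad 0\le t\le T.
\end{equation}
The initial positions are i.i.d.\ with law $\nu$, and the $B^i$ are independent Brownian motions in $\R^{d'}$.
The coefficients are smooth, and no ellipticity is imposed on $\sigma$.
For large $N$, the curve $\pi^N$ is close to the solution $\bar\mu$ of the McKean--Vlasov equation.
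Two separate results usually describe its departures from $\bar\mu$.
The \emph{central limit theorem} (CLT) covers those of order $N^{-1/2}$.
The \emph{large deviation principle} (LDP) covers those of order one, but it only gives their probability up to a factor $e^{o(N)}$.
Chaintron \cite{Cha} investigates both for degenerate and measure-dependent $\sigma$, guided by the analogy with the Freidlin--Wentzell theory.

This article computes the factor $e^{o(N)}$. Denoting by $\I$ the Dawson--G\"artner action, we obtain three results.
\begin{itemize}
\item For arbitrary $\sigma$ and a smooth observable $G$ that feels the noise, we give an equivalent of $\P(G(\pi^N)\ge y)$ which is uniform for $y$ in a \emph{fixed} interval $[G(\bar\mu),G(\bar\mu)+\delta]$. It contains the normal, moderate and large deviations of $G(\pi^N)$.
\item When $\sigma$ is elliptic, kinetic or independent of the position, we prove for \emph{every} smooth observable $F$ that
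\[
\E\big[e^{-NF(\pi^N)}\big]\sim N^{n/2}\int_O c(z)\,e^{-N\Lambda(z)}\,\d z,\qquad O\subset\R^n,
\]
for some finite $n$. The minimisers of $\I+F$ may be degenerate or form a continuum.
\item At a non-degenerate minimiser, however far from $\bar\mu$, we compute the constant in $\P(G(\pi^N)\ge y)\sim CN^{-1/2}e^{-N\min_{G\ge y}\I}$, and the Gaussian fluctuations of $\pi^N$ given this event.
\end{itemize}
These are Theorems \ref{thm:cramer}, \ref{thm:laplace} and \ref{thm:BR}.
Compared with \cite{Cha}, we ask for more on the model: the state space is compact, and the coefficients are Markov and smooth.
For arbitrary $\sigma$ and deviations outside a neighbourhood of $\bar\mu$, the existence of a smooth multiplier remains a hypothesis.
Before reviewing the literature, we describe the method and its small-noise counterpart.

\head{Laplace method for small noise.}
Azencott \cite{Az82,Az85} and Ben Arous \cite{BA} refined the Freidlin--Wentzell LDP as follows.
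The Brownian path is translated by the optimal control, and the solution is expanded in the noise intensity.
The first-order term cancels by optimality, and the second-order term gives a Gaussian integral.
The hard part is the uniform integrability of the exponential of this second-order term.

\head{Change of measure for mean-field systems.}
Existing mean-field versions of this argument start from a Gibbs density with respect to independent particles.
If $\sigma$ depends on the measure, such a density does not exist in general, because the quadratic variation of one particle reveals the behaviour of the others.
We compare \eqref{eq:sys} with another \emph{interacting} system, which has the same $\sigma$ and the additional drift $\sigma\sigma^\top\nabla\phi$.
The density between the two is an explicit function of $\pi^N$.
If $\phi$ solves the adjoint equation of a minimiser, only a second-order Taylor remainder is left in the exponent.

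\head{Finite-dimensional reduction.}
This remainder can be negative, and it is then too large for standard concentration estimates.
We show that, outside finitely many space-time modes, the fluctuation field is sub-Gaussian with an arbitrarily small constant.
Inserting a Gaussian integral over these modes makes the problem convex, and the non-convexity is moved to a finite-dimensional integral.
Tail probabilities further require a local limit theorem, which we obtain by averaging over a small change of drift.

\subsection{Review of related literature}

\textbf{\emph{Large deviations and fluctuations.}}
The LDP goes back to \cite{Tan} for constant $\sigma$, and to \cite{DG} for non-degenerate $\sigma$ that do not depend on the measure.
General coefficients are treated in \cite{BDF,Fis} under a uniqueness hypothesis for the controlled McKean--Vlasov equation.
The work \cite{Cha} proves a pathwise LDP for position-independent $\sigma$, and a pathwise CLT for binary interactions.
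For the CLT, see also \cite{Szn,FM,JT}, and for moderate deviations at the logarithmic scale, see \cite{BW}.
The exponential martingale that we use is classical \cite{DG}.

\head{Sharp asymptotics.}
For sums of independent variables, the models for Theorems \ref{thm:cramer} and \ref{thm:BR} are \cite{BR,Pet}.
Laplace asymptotics for such sums in Banach spaces are due to Bolthausen \cite{Bol86,Bol87}, who already handles degenerate maxima by reducing to finite dimension.
The closest result to ours is \cite{BAB}, which applies the Laplace method to mean-field diffusions with gradient interaction and constant non-degenerate noise, using their Gibbs structure.
The Gaussian insertion is in the spirit of \cite{EN}, and our local limit argument uses a variation of the drift as in \cite{Bis}.
We know of no earlier computation of a prefactor when $\sigma$ depends on the empirical measure.

\head{Mean-field control.}
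Exponential moments are exponentials of value functions with quadratic cost.
For constant non-degenerate noise and smooth data, the rates of \cite{DDJ} determine them up to a factor $e^{O(\sqrt N)}$.
Those of \cite{CJMS} determine them up to a bounded factor when the minimiser is unique and stable.
See \cite{Mun} for Lipschitz data and \cite{ChD} for the finite-dimensional analogue.
Our derivation of the adjoint equation combines the linearisation argument of \cite{BC} with the adjoint process of the McKean--Vlasov maximum principle \cite{CD}.

\subsection{Notations}

\begin{itemize}
\item $\ps$ is the set of probability measures on $\T^d$, with the Wasserstein distance $W_1$. A \emph{flow} is an element of $\mathcal C([0,T],\ps)$.
\item $\la f,m\ra$ is the integral of $f$ against $m$, $H(m|m')$ is the relative entropy, and $\mathcal L(X)$ is the law of $X$.
\item $|f|_k$ is the $\mathcal C^k(\T^d)$ norm. We fix $s:=d+2$ and $r:=s+3$.
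\item $(e_j)_{j\in\mathbb Z^d}$ is the real trigonometric basis, and $\|\xi\|^2:=\sum_j(1+|j|)^{-2s}\la e_j,\xi\ra^2$ is the norm of $H^{-s}(\T^d)$. In particular $\|m-m'\|\le CW_1(m,m')$.
\item $\varpi:=\d t+\delta_T$ on $[0,T]$, $\HH:=L^2(\varpi;H^{-s})$, and $\la h,\xi\ra_\varpi:=\int\la h_t,\xi_t\ra\,\varpi(\d t)$.
\item $\|Y\|_{\rm sg}:=\inf\{c>0:\E[e^{Y^2/c^2}]\le2\}$ is the sub-Gaussian norm.
\item $\delta_m$ is the linear functional derivative, defined by $\frac{\d}{\d\varepsilon}f(m+\varepsilon(m'-m))|_{0^+}=\la\delta_mf(m),m'-m\ra$.
\end{itemize}

\begin{definition}[Observables and potentials]
A map on $\ps$ or $\T^d\times\ps$ is \emph{smooth} if it has linear derivatives of all orders, whose space derivatives of all orders are jointly continuous.
A family of such maps is \emph{bounded} if each of these derivatives is uniformly bounded.

An \emph{elementary observable} is a map $\mu\mapsto\int f_t(\mu_t)\varpi(\d t)$ on flows, where $(f_t)$ is a bounded family of smooth maps, measurable in $t$.
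An \emph{observable} is a $\mathcal C^\infty$ function of finitely many elementary ones.
A \emph{potential} is a function $\phi_t(x)$ that is Lipschitz in $t$ with values in $\mathcal C^k(\T^d)$, for every $k$.
Bounded families of observables and potentials are defined accordingly.
\end{definition}

Linear derivatives and potentials only matter up to an additive function of time. Their equations are understood in this sense, and their norms are those of the zero-mean representatives.

An observable $F$ has a first derivative $F'(\mu)=(F'_t(\mu))_{t\le T}$, made of smooth functions, and a second derivative $F''(\mu)$, which is a bounded quadratic form on $\HH$.
For $\Delta=\mu'-\mu$, we set $\Rem_\mu F(\mu'):=F(\mu')-F(\mu)-\la F'(\mu),\Delta\ra_\varpi$. Taylor's formula gives
\begin{equation}\label{eq:taylor}
\begin{gathered}
|\Rem_\mu F(\mu')|\le C\|\Delta\|_\HH^2,\qquad
\big|\Rem_\mu F(\mu')-\tfrac12F''(\mu)[\Delta]\big|\le C\int\|\Delta_t\|^3\varpi(\d t),\\
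\int|F'_t(\mu')-F'_t(\mu)|_k^2\,\varpi(\d t)\le C_k\|\Delta\|_\HH^2 .
\end{gathered}
\end{equation}

\section{Statement of the main results}

\begin{assumption}[Coefficients]\label{A1}
The maps $b:\T^d\times\ps\to\R^d$ and $\sigma:\T^d\times\ps\to\R^{d\times d'}$ are smooth. The law $\nu\in\ps$ is arbitrary.
\end{assumption}

This assumption holds throughout the article. The next one is only used in Theorem \ref{thm:mult}-(i).

\begin{assumption}[Range of the noise]\label{A2}
$\sigma(x,m)=\Sigma(m)\varsigma(x,m)$, where $\Sigma(m)\in\R^{d\times d'}$ and $\varsigma(x,m)\in\R^{d'\times d'}$ are smooth and $\varsigma$ is invertible. The rank of $\Sigma(m)$ is arbitrary and may depend on $m$.
\end{assumption}

\begin{example}
Assumption \ref{A2} holds for invertible $\sigma(x,m)$, and for arbitrary $\sigma(m)$.
It also holds for kinetic models such as active particles $(q,\omega)\in\T^2\times\T$ with
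\[
\d q^i_t=(\cos2\pi\omega^i_t,\sin2\pi\omega^i_t)\,\d t,\qquad
\d\omega^i_t=\beta(q^i_t,\omega^i_t,\pi^N_t)\,\d t+\varsigma(q^i_t,\omega^i_t,\pi^N_t)\,\d B^i_t,\quad\varsigma>0 .
\]
Both assumptions are preserved by adding noiseless coordinates, which can carry a random environment or running integrals of the path.
\end{example}

\subsection{Action, multipliers and Gaussian fields}

Let $a:=\sigma\sigma^\top$. For $m\in\ps$, we set
\[
\A_mf:=b(\cdot,m)\cdot\nabla f+\tfrac12a(\cdot,m):\nabla^2f,\qquad
\mathsf h_m(f):=\A_mf+\tfrac12|\sigma^\top(\cdot,m)\nabla f|^2 .
\]
Each potential $\phi$ defines an observable
\[
\J^\phi(\mu):=\la\phi_T,\mu_T\ra-\log\la e^{\phi_0},\nu\ra-\int_0^T\la\partial_t\phi_t+\mathsf h_{\mu_t}(\phi_t),\mu_t\ra\,\d t ,
\]
and the \emph{action} is $\I:=\sup_\phi\J^\phi$. By Lemma \ref{lem:action}, $\I$ has compact level sets and
\begin{equation}\label{eq:action}
\I(\mu)=H(\mu_0|\nu)+\min\Big\{\frac12\int_0^T\la|u_t|^2,\mu_t\ra\,\d t\ :\ \partial_t\mu_t=\A_{\mu_t}^\star\mu_t-\nabla\cdot[\mu_t\sigma(\cdot,\mu_t)u_t]\Big\}.
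\end{equation}

The \emph{tilted system} is \eqref{eq:sys} with drift $b+a\nabla\phi_t$ and initial law $\nu^\phi\propto e^{\phi_0}\nu$.
We denote its law by $\P^\phi$, its McKean--Vlasov limit by $\mu^\phi$, and its one-particle generator by $\A^\phi_{t,m}:=\A_m+a(\cdot,m)\nabla\phi_t\cdot\nabla$. Thus $\bar\mu=\mu^0$.

\begin{definition}
A potential $\phi$ is a \emph{multiplier} for the observable $F$ at the flow $\mu$, and $(\mu,\phi)$ is a \emph{critical pair}, if $\mu=\mu^\phi$ and $(F+\J^\phi)'(\mu)=0$. The second condition reads
\begin{equation}\label{eq:adjoint}
\partial_t\phi_t+\mathsf h_{\mu_t}(\phi_t)+\mathsf N_{\mu_t}(\phi_t)=F'_t(\mu),\qquad\phi_T=-F'_T(\mu),
\end{equation}
where $\mathsf N_m(f)(x):=\int\delta_m[\mathsf h_m(f)(y)](x)\,m(\d y)$.

The observable $F$ is \emph{regular} if the minimisers of $\I+F$ have multipliers, which form a bounded family.
A minimiser $\mu$ is \emph{non-degenerate} if, for some $\kappa>0$ and all flows $\mu'$,
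\[
(\I+F)(\mu')\ge(\I+F)(\mu)+\kappa\|\mu'-\mu\|_\HH^2 .
\]
\end{definition}

\begin{theorem}[Existence of multipliers]\label{thm:mult}
\begin{enumerate}
\item Under \ref{A2}, every observable is regular.
\item For arbitrary $\sigma$ and every observable $G$, there exists $\lambda_0>0$ such that, for $|\lambda|\le\lambda_0$, $\I+\lambda G$ has a non-degenerate minimiser with a multiplier.
\end{enumerate}
\end{theorem}

Item (i) is proved in Section \ref{sec:mult}, and item (ii) in Section \ref{sec:cont}.

The prefactors involve the following objects, attached to a critical pair $(\mu,\phi)$ for $F$.
Given a bounded family $h=(h_t)$ of smooth functions, let $\psi$ solve the linear equation
\begin{equation}\label{eq:lin}
\partial_t\psi_t+\delta_m\la\A^\phi_{t,m}\psi_t,m\ra\big|_{m=\mu_t}+h_t=0,\qquad\psi_T=h_T,
\end{equation}
which is well-posed by Lemma \ref{lem:back}. We set
\[
\gamma(h):=\int_0^T\la|\sigma^\top(\cdot,\mu_t)\nabla\psi_t|^2,\mu_t\ra\,\d t .
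\]
The fluctuation field of the tilted system is the centred Gaussian element $\xi$ of $\HH$ such that $\E[\la h,\xi\ra_\varpi^2]=\mathrm{Var}_{\mu_0}(\psi_0)+\gamma(h)$. Let $\mathsf C$ be its covariance operator, and
\[
\Q:=\tfrac12(F+\J^\phi)''(\mu),\qquad c(F):=\E\big[e^{-\Q(\xi)}\big].
\]
If $c(F)$ is finite, diagonalising the trace-class operator $\mathsf C^{1/2}\Q\mathsf C^{1/2}$ shows that
\[
c(F)=\det(\mathrm{Id}+2\mathsf C\Q)^{-1/2},
\]
and that the law of $\xi$ reweighted by $e^{-\Q}/c(F)$ is centred Gaussian. We write $\xi^F$ for a variable with this law.

\subsection{From normal to large deviations}

Let $\mathsf T(t):=(2\pi)^{-1/2}\int_0^\infty e^{-tw-w^2/2}\,\d w$. The standard Gaussian tail is $e^{-t^2/2}\mathsf T(t)$, and $\mathsf T(t)\sim1/(t\sqrt{2\pi})$ at infinity.

\begin{theorem}[Uniform tail asymptotics]\label{thm:cramer}
Let $G$ be an observable such that $\gamma(G'(\bar\mu))>0$ at the pair $(\bar\mu,0)$.
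There exists $\lambda_0>0$ such that, on $[-\lambda_0,\lambda_0]$, the function $\mathsf p(\lambda):=\max[\lambda G-\I]$ is $\mathcal C^2$ with $\mathsf p''>0$ and $\mathsf p'(0)=G(\bar\mu)$, and $\lambda\mapsto c(-\lambda G)$ is continuous, positive and equal to $1$ at $0$.
Uniformly in $\lambda\in[0,\lambda_0]$, with $y:=\mathsf p'(\lambda)$,
\[
\P\big(G(\pi^N)\ge y\big)=[1+o(1)]\;c(-\lambda G)\;\mathsf T\big(\lambda\sqrt{N\mathsf p''(\lambda)}\big)\;\exp\Big[-N\min_{G(\mu)\ge y}\I(\mu)\Big].
\]
\end{theorem}

No structure is required on $\sigma$.
The choice $\lambda=O(N^{-1/2})$ gives the CLT, and a fixed $\lambda>0$ gives a large deviation with its exact prefactor.
The condition $\gamma>0$ plays the role of the non-lattice condition of \cite{BR}. It cannot be dropped, as shown by $b=\sigma=0$ with a two-point law $\nu$.
For $G(\mu)=g(\mu_T)$, it holds as soon as $\sigma^\top(\cdot,\bar\mu_T)\nabla\delta_mg(\bar\mu_T)$ is not $\bar\mu_T$-a.e.\ zero.

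\subsection{Laplace asymptotics}

Let $\P_F$ denote the probability measure proportional to $e^{-NF(\pi^N)}\P$.
Given a finite-rank orthogonal projection $\Pi$ of $\HH$, we identify its range with the Euclidean space $\R^n$. For $K>0$ and $z\in\R^n$, we set
\[
F^z(\mu):=F(\mu)+K|\Pi\mu-z|^2,\qquad\Lambda(z):=\min[\I+F^z].
\]
The function $\Lambda$ has the same minimum as $\I+F$. It is reached exactly on $\Pi\mathcal M$, where $\mathcal M$ is the set of minimisers of $\I+F$.

\begin{theorem}[Finite-dimensional reduction]\label{thm:laplace}
Let $F$ be a regular observable, for instance any observable under \ref{A2}.
There exist $\Pi$, $K$ and a bounded open neighbourhood $O$ of $\Pi\mathcal M$ with the following properties.
\begin{enumerate}
\item For $z\in\overline O$, $\I+F^z$ has a unique minimiser $\mu_z$, which has a multiplier. The function $\Lambda$ is $\mathcal C^2$ on $O$, and $z\mapsto c(F^z)$ is continuous and positive on $\overline O$.
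\item As $N\to+\infty$,
\[
\E\big[e^{-NF(\pi^N)}\big]=[1+o(1)]\Big(\frac{NK}{\pi}\Big)^{n/2}\int_Oc(F^z)\,e^{-N\Lambda(z)}\,\d z .
\]
\item Under $\P_F$, let $Z^N:=\Pi\pi^N+(2NK)^{-1/2}\mathcal N$, with $\mathcal N$ an independent standard Gaussian vector.
The law of $Z^N$ is within $o(1)$ in total variation of the density proportional to $\1_O(z)c(F^z)e^{-N\Lambda(z)}$.
Given $Z^N=z$, the field $\sqrt N(\pi^N-\mu_z)$ converges in law in $\HH$ to $\xi^{F^z}$, uniformly in $z\in O$.
\end{enumerate}
\end{theorem}

\begin{rem}[Degenerate minimisers]
The asymptotics are thereby reduced to the classical Laplace method.
For instance, suppose that $\Pi\mathcal M$ is a compact $\mathcal C^2$ manifold of dimension $k$, as a continuous symmetry can produce, and that $\nabla^2\Lambda$ is positive in the normal directions. Then $\E[e^{-NF(\pi^N)}]\sim CN^{k/2}e^{-N\min\Lambda}$.
Item (iii) shows that all non-Gaussian fluctuations are carried by the $n$ variables $z$.
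\end{rem}

\subsection{Sharp large deviations and conditioning}

\begin{theorem}[Non-degenerate minimisers]\label{thm:BR}
Let $\mu$ be a non-degenerate minimiser of $\I+F$ that has a multiplier; the latter is automatic under \ref{A2}. Set $\xi^N:=\sqrt N(\pi^N-\mu)$.
\begin{enumerate}
\item $c(F)$ is finite, $\E[e^{-NF(\pi^N)}]\sim c(F)\,e^{-N(\I+F)(\mu)}$, and $\xi^N$ converges in law to $\xi^F$ under $\P_F$.
\end{enumerate}
Assume moreover that $F=\Phi\circ G$, with $G$ an observable and $\Phi\in\mathcal C^\infty(\R)$, $\Phi'<0$, and that $\gamma(G'(\mu))>0$.
Set $y:=G(\mu)$, $\lambda:=-\Phi'(y)$ and $\mathsf v:=\E[\la G'(\mu),\xi^F\ra_\varpi^2]$.
\begin{enumerate}[resume]
\item The flow $\mu$ minimises $\I$ on $\{G\ge y\}$, $\mathsf v>0$, and
\[
\P\big(G(\pi^N)\ge y\big)\sim\frac{c(F)}{\lambda\sqrt{2\pi N\mathsf v}}\;e^{-N\I(\mu)} .
\]
\item Conditionally on $\{G(\pi^N)\ge y\}$, $\xi^N$ converges in law to $\xi^F$ conditioned on $\la G'(\mu),\xi^F\ra_\varpi=0$.
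\end{enumerate}
\end{theorem}

Since $\Phi$ may be non-linear, the rate function $y\mapsto\min_{G\ge y}\I$ need not be convex.
Theorems \ref{thm:cramer}, \ref{thm:laplace} and \ref{thm:BR} are proved in Section \ref{sec:proofs}.

\section{Analysis of the tilted system}\label{sec:tilt}

By Girsanov's theorem and It\^o's formula,
\begin{equation}\label{eq:girs}
\frac{\d\P^\phi}{\d\P}=\exp\big[N\J^\phi(\pi^N)\big].
\end{equation}
We set $\I^\phi:=\I-\J^\phi\ge0$. If $u$ is the optimal control of a flow $\mu'$ in \eqref{eq:action}, testing its equation against $\phi$ gives
\begin{equation}\label{eq:Iphi}
\I^\phi(\mu')=H(\mu'_0|\nu^\phi)+\frac12\int_0^T\la|u_t-\sigma^\top(\cdot,\mu'_t)\nabla\phi_t|^2,\mu'_t\ra\,\d t .
\end{equation}
The same computation with the control $\sigma^\top\nabla\phi$ shows that $\I^\phi(\mu^\phi)=0$.
For a critical pair $(\mu,\phi)$, we introduce
\[
R:=F+\J^\phi-(\I+F)(\mu)=\Rem_\mu(F+\J^\phi).
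\]
Then, for every bounded measurable $\Psi$,
\begin{equation}\label{eq:key}
\I+F=(\I+F)(\mu)+\I^\phi+R,\qquad
\E\big[\Psi(\pi^N)e^{-NF(\pi^N)}\big]=e^{-N(\I+F)(\mu)}\,\E^\phi\big[\Psi(\pi^N)e^{-NR(\pi^N)}\big].
\end{equation}
The term $\partial_t\phi$ enters $\J^\phi$ linearly in the flow, so it does not contribute to Taylor remainders. Hence, if $\sup_t|\phi_t|_r$ and $\sup_t|\phi^*_t|_r$ are at most $M$,
\begin{equation}\label{eq:remJ}
|\Rem_\mu(\J^\phi-\J^{\phi^*})(\mu')|\le C_M\sup_t|\phi_t-\phi^*_t|_r\,\|\mu'-\mu\|_\HH^2 .
\end{equation}

\subsection{Concentration outside finitely many modes}

\begin{lemma}\label{lem:conc}
For every $M>0$, there is $C>0$ with the following property.
For every $\eta>0$, there is a finite-rank orthogonal projection $\Pi$ of $\HH$, whose coordinates are elementary observables, such that whenever $\sup_t|\phi_t|_r\le M$:
\begin{enumerate}
\item Under $\P^\phi$, for every $N$, the field $\xi^N:=\sqrt N(\pi^N-\mu^\phi)$ satisfies
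\[
\sup_t\big\|\,\|\xi^N_t\|\,\big\|_{\rm sg}+\big\|\,\|\xi^N\|_\HH\big\|_{\rm sg}\le C,\qquad\big\|\,\|(\mathrm{Id}-\Pi)\xi^N\|_\HH\big\|_{\rm sg}\le\eta .
\]
\item For every flow $\mu'$, $\ \|\mu'-\mu^\phi\|_\HH^2\le C\,\I^\phi(\mu')$ and $\|(\mathrm{Id}-\Pi)(\mu'-\mu^\phi)\|_\HH^2\le\eta^2\I^\phi(\mu')$.
\end{enumerate}
\end{lemma}

\begin{proof}
We treat both items together.
For (i), let $\mu':=\pi^N$ and $\nn Y:=\sqrt N\|Y\|_{\rm sg}$.
For (ii), let $\nn Y:=|Y|/\sqrt\iota$, where $\iota>\I^\phi(\mu')$ is arbitrary.
In both cases $\nn{(\sum_jY_j^2)^{1/2}}^2\le\sum_j\nn{Y_j}^2$, and likewise for integrals.
Let $\mu:=\mu^\phi$ and $\Delta:=\mu'-\mu$. For a test function $f$ and $t_1\le t_2$,
\begin{equation}\label{eq:dyn}
\big[\la f_t,\Delta_t\ra\big]_{t_1}^{t_2}=\int_{t_1}^{t_2}\Big\{\la(\partial_t+\A^\phi_{t,\mu_t})f_t,\Delta_t\ra+\la(\A^\phi_{t,\mu'_t}-\A^\phi_{t,\mu_t})f_t,\mu'_t\ra\Big\}\d t+\mathsf m_{t_1,t_2}(f).
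\end{equation}
The last term is $N^{-1}\sum_i\int_{t_1}^{t_2}\nabla f_t(X^i_t)\cdot\sigma\,\d B^i_t$ in case (i), where the $B^i$ now denote the $\P^\phi$-Brownian motions. It is $\int_{t_1}^{t_2}\la\nabla f_t\cdot\sigma(u_t-\sigma^\top\nabla\phi_t),\mu'_t\ra\,\d t$ in case (ii). In both cases,
\[
\nn{\mathsf m_{t_1,t_2}(f)}\le C(t_2-t_1)^{1/2}\sup_t|f_t|_1,\qquad\nn{\la f_0,\Delta_0\ra}\le C|f_0|_0 .
\]
This follows from the bound on the bracket and Hoeffding's inequality in case (i). In case (ii), it follows from \eqref{eq:Iphi} with the Cauchy--Schwarz and Pinsker inequalities.

Let $f$ solve $(\partial_t+\A^\phi_{t,\mu_t})f=0$ with $f_{t_2}=e_j$, so that $|f_t|_2\le C(1+|j|)^2$ by Lemma \ref{lem:back}. Taking $t_1=0$ in \eqref{eq:dyn},
\[
\nn{\la e_j,\Delta_{t_2}\ra}\le C(1+|j|)^2\Big[1+\int_0^{t_2}\nn{\|\Delta_t\|}\,\d t\Big].
\]
Since $2s-4>d$, we can sum the squares with the weights $(1+|j|)^{-2s}$.
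Gronwall's lemma gives $\nn{\|\Delta_t\|}\le C$, and then $\nn{\la e_j,\Delta_t\ra}\le C(1+|j|)^2$.
Next, \eqref{eq:dyn} with $f=e_j$ gives $\nn{\la e_j,\Delta_{t_2}-\Delta_{t_1}\ra}\le C_j(t_2-t_1)^{1/2}$.

Let $\Pi$ keep the modes $|j|\le j_0$, average them over the cells of a partition of $[0,T)$ with mesh $\tau$, and keep their values at the atom $T$. Then
\[
\nn{\|(\mathrm{Id}-\Pi)\Delta\|_\HH}^2\le C\sum_{|j|>j_0}(1+|j|)^{4-2s}+T\tau\sum_{|j|\le j_0}C_j^2 .
\]
This is at most $\eta^2$ if we choose $j_0$ large and then $\tau$ small.
\end{proof}

\subsection{Gaussian limit}

\begin{definition}
Let $D\subset\R^n$ be compact, and $F_\lambda:=F-\lambda\cdot G$ for $\lambda\in D$, where $F,G_1,\dots,G_n$ are observables.
Critical pairs $(\mu_\lambda,\phi_\lambda)$ for the $F_\lambda$ form a \emph{stable family} if the $\phi_\lambda$ form a bounded family and, for some $q>1$,
\[
\sup_{\lambda\in D}\sup_{N\ge1}\E^{\phi_\lambda}\big[e^{-qNR_\lambda(\pi^N)}\big]<+\infty .
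\]
\end{definition}

Given a further observable $\bar G$, we write
\[
\xi^N:=\sqrt N(\pi^N-\mu_\lambda),\qquad\zeta^N:=\sqrt N[\bar G(\pi^N)-\bar G(\mu_\lambda)],\qquad\zeta^\lambda:=\la\bar G'(\mu_\lambda),\xi^{F_\lambda}\ra_\varpi .
\]

\begin{proposition}\label{pro:clt}
Consider a stable family, and a continuous $\Psi$ with polynomial growth. Uniformly in $\lambda\in D$,
\begin{equation}\label{eq:clt}
\E^{\phi_\lambda}\big[e^{-NR_\lambda(\pi^N)}\Psi(\xi^N,\zeta^N)\big]\xrightarrow[N\to+\infty]{}c(F_\lambda)\,\E\big[\Psi(\xi^{F_\lambda},\zeta^\lambda)\big],
\end{equation}
where $\bar G$ may be vector-valued. The function $\lambda\mapsto c(F_\lambda)$ is continuous and positive.
In the interior of $D$, $\mathsf p(\lambda):=-(\I+F_\lambda)(\mu_\lambda)$ is $\mathcal C^2$. Its gradient is $G(\mu_\lambda)$, and its Hessian is the covariance of $\la G'(\mu_\lambda),\xi^{F_\lambda}\ra_\varpi$.
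\end{proposition}

\begin{proof}
\step{1}{Convergence along sequences}
Let $N\to+\infty$ along a sequence on which $\lambda$ also varies.
By the Arzel\`a--Ascoli theorem, we can extract a sub-sequence along which $\lambda$ converges and $\phi_\lambda$ converges in every $\mathcal C([0,T],\mathcal C^k)$.
Then $\mu_\lambda=\mu^{\phi_\lambda}$ converges uniformly, the form $\Q$ converges in operator norm, and the solutions $\psi$ of \eqref{eq:lin} converge.

Let $\Delta:=\pi^N-\mu_\lambda$. We apply It\^o's formula to $\la\psi_t,\Delta_t\ra$ and expand $m\mapsto\la\A^{\phi_\lambda}_{t,m}\psi_t,m\ra$ at $\mu_{\lambda,t}$. This gives
\begin{equation}\label{eq:dual}
\la h,\Delta\ra_\varpi=\la\psi_0,\Delta_0\ra+\frac1N\sum_{i=1}^N\int_0^T\nabla\psi_t(X^i_t)\cdot\sigma(X^i_t,\pi^N_t)\,\d B^i_t+O(\|\Delta\|_\HH^2).
\end{equation}
Multiply by $\sqrt N$. By Lemma \ref{lem:conc}, the last term vanishes in the limit.
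The first term is a normalised sum of bounded i.i.d.\ variables.
The second is a martingale with bounded bracket, and this bracket is $\gamma(h)+o(1)$ in probability.
Thus $\la h,\xi^N\ra_\varpi$ is asymptotically centred Gaussian, with variance the limit of $\mathrm{Var}_{\mu_{\lambda,0}}(\psi_0)+\gamma(h)$.

Lemma \ref{lem:conc}-(i) also gives tightness in $\HH$, so $\xi^N$ converges in law to the field $\xi$ of the limit potential.
By \eqref{eq:taylor} and Lemma \ref{lem:conc},
\[
NR_\lambda(\pi^N)-\Q(\xi^N)\to0,\qquad\zeta^N-\la\bar G'(\mu_\lambda),\xi^N\ra_\varpi\to0
\]
in probability.
Stability and H\"older's inequality give uniform integrability. The left-hand side of \eqref{eq:clt} therefore converges, and its limit only depends on the limit of $(\lambda,\phi_\lambda)$.

\step{2}{Uniformity and regularity}
Taking $\lambda$ constant proves \eqref{eq:clt} pointwise.
Applying Step 1 to one sequence of parameters and two sequences of integers shows that the left-hand side of \eqref{eq:clt} is uniformly Cauchy on $D$. So the convergence is uniform.

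Let $\mathsf p_N(\lambda):=N^{-1}\log\E[e^{-NF_\lambda(\pi^N)}]$. By \eqref{eq:key}, $c_N:=e^{N(\mathsf p_N-\mathsf p)}$ equals $\E^{\phi_\lambda}[e^{-NR_\lambda}]$.
It is bounded above by stability. It is bounded below by Jensen's inequality, since $N\E^{\phi_\lambda}|R_\lambda|\le C$.
Hence $\mathsf p_N\to\mathsf p$ uniformly, $\mathsf p$ and $c_N$ are continuous, and so is the uniform limit $c(F_\lambda)>0$ of $c_N$.
Finally, $\nabla\mathsf p_N$ is the mean of $G(\pi^N)$ under $\P_{F_\lambda}$, and $\nabla^2\mathsf p_N$ is $N$ times its covariance.
Both converge uniformly, by \eqref{eq:key} and \eqref{eq:clt} with $\bar G=G$.
\end{proof}

\subsection{Local limit theorem}

\begin{proposition}\label{pro:llt}
Consider a stable family and a real observable $\bar G$ with $\inf_{\lambda\in D}\gamma(\bar G'(\mu_\lambda))>0$, where $\gamma$ is computed at $(\mu_\lambda,\phi_\lambda)$.
Then $\mathsf v_\lambda:=\E[(\zeta^\lambda)^2]$ is bounded away from $0$.
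For every bounded Lipschitz $\Psi:\HH\to\R$, there are functions $p_{N,\lambda}$ such that, for all bounded measurable $\varphi$,
\[
\Big|\E^{\phi_\lambda}\big[e^{-NR_\lambda(\pi^N)}\Psi(\xi^N)\varphi(\zeta^N)\big]-\int_\R\varphi\,p_{N,\lambda}\Big|\le\frac CN\sup|\varphi| .
\]
Uniformly in $\lambda$, $p_{N,\lambda}$ converges in $L^1(\R)\cap L^\infty(\R)$ to the continuous function
\[
p_\lambda(w):=c(F_\lambda)\,\frac{e^{-w^2/2\mathsf v_\lambda}}{\sqrt{2\pi\mathsf v_\lambda}}\;\E\big[\Psi(\xi^{F_\lambda})\,\big|\,\zeta^\lambda=w\big].
\]
\end{proposition}

\begin{proof}
We drop the index $\lambda$, all estimates being uniform in it, and we work under $\P^\phi$.
We write $O_*(\varepsilon)$ for a random variable whose $L^p$ norm is $O(\varepsilon)$ for every finite $p$.
Let $\psi$ solve \eqref{eq:lin} with $h=\bar G'(\mu)$, and $\gamma:=\gamma(h)$.

\step{1}{Variation of the drift}
For $|\theta|\le1$, let $(X^{i,\theta})_i$ solve the tilted system with the extra drift $\theta a\nabla\psi_t$, keeping the same initial positions and Brownian motions.
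Let $\pi^\theta$ be its empirical flow, $v^{i,\theta}_t:=\sigma^\top(X^{i,\theta}_t,\pi^\theta_t)\nabla\psi_t(X^{i,\theta}_t)$, and
\[
D^\theta:=\exp\Big[-\theta\sum_i\int_0^Tv^{i,\theta}_t\cdot\d B^i_t-\frac{\theta^2}2\sum_i\int_0^T|v^{i,\theta}_t|^2\d t\Big].
\]
For fixed $N$, these quantities solve an SDE with smooth coefficients, so they are a.s.\ smooth in $\theta$ \cite[Section 4.6]{Kun}.

The derivatives $\partial_\theta X^{i,\theta}$ and $\partial^2_\theta X^{i,\theta}$ solve linear systems.
In each, the part of the $i$-th drift and diffusion coefficients that is linear in the unknown $Y$ is bounded by $C[|Y^i|+N^{-1}\sum_j|Y^j|]$.
The source is bounded for the first derivative. For the second, it is bounded by $C[1+|\partial_\theta X^{i,\theta}|^2+N^{-1}\sum_j|\partial_\theta X^{j,\theta}|^2]$.
Exchangeability, the Burkholder--Davis--Gundy (BDG) inequality and Gronwall's lemma show that both derivatives are $O_*(1)$, uniformly in $(N,t,\theta)$.
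Setting $g(\theta):=\bar G(\pi^\theta)$, we deduce that
\[
\|\partial_\theta\pi^\theta\|_\HH,\ g'(\theta),\ g''(\theta)=O_*(1),\qquad\|\pi^\theta-\mu\|_\HH=O_*(|\theta|+N^{-1/2}).
\]

For $\pi^\theta$, the identity \eqref{eq:dual} holds with the additional term $\theta\int_0^T\la|\sigma^\top(\cdot,\pi^\theta_t)\nabla\psi_t|^2,\pi^\theta_t\ra\,\d t$. Therefore
\[
g(\theta)-\bar G(\mu)=\theta\gamma+O_*(\theta^2+N^{-1/2}).
\]
Comparing with $g(\theta)-g(0)=\theta g'(0)+O_*(\theta^2)$ at $\theta=N^{-1/4}$, we get $g'(0)=\gamma+O_*(N^{-1/4})$.
With the bound on $g''$, the event
\[
A:=\{g'(\theta)\ge\gamma/2\text{ for all }|\theta|\le N^{-1/2}\}
\]
thus satisfies $\P^\phi(A^c)=O(N^{-k})$ for every $k$.

\step{2}{Averaging over the variation}
For $|\varepsilon|\le1$ and $\theta=\varepsilon/\sqrt N$, let
\[
\zeta(\varepsilon):=\sqrt N[g(\theta)-\bar G(\mu)],\qquad W(\varepsilon):=e^{-NR(\pi^\theta)}D^\theta,\qquad\Psi_\varepsilon:=\Psi(\sqrt N(\pi^\theta-\mu)).
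\]
By Girsanov's theorem, the expectation in the statement equals $\E^\phi[W(\varepsilon)\Psi_\varepsilon\varphi(\zeta(\varepsilon))]$ for every $\varepsilon$.
For the same reason, $\E^\phi[e^{-qNR(\pi^\theta)}D^\theta]\le C$.
Since $D^\theta=O_*(1)$, H\"older's inequality bounds $W(\varepsilon)$ in $L^p$ for every $p<q$.

We have $\zeta'(\varepsilon)=g'(\theta)$, and both $\zeta''$ and $\partial_\varepsilon\Psi_\varepsilon$ are $O_*(1)$.
Moreover, $\partial_\varepsilon\log W=O_*(1)$. For the factor $D^\theta$, this is the BDG inequality. For the other factor, $R'(\mu)=0$ and \eqref{eq:taylor} give
\[
\sqrt N\,|\partial_\theta R(\pi^\theta)|\le C\sqrt N\,\|\pi^\theta-\mu\|_\HH\|\partial_\theta\pi^\theta\|_\HH=O_*(1).
\]

Fix a smooth probability density $\rho$ with compact support in $(-1,1)$.
On $A$, $\zeta$ is increasing. We define a random function $\mathsf q$ by $\mathsf q(\zeta(\varepsilon)):=\rho(\varepsilon)W(\varepsilon)\Psi_\varepsilon/\zeta'(\varepsilon)$, extended by $0$ outside the range of $\zeta$.
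Let $p_N:=\E^\phi[\1_A\mathsf q]$.
We average the above expectation against $\rho(\varepsilon)\d\varepsilon$ and change variables on $A$. This gives $\int\varphi\,p_N$, up to the contribution of $A^c$, which is $O(N^{-1})\sup|\varphi|$ by H\"older's inequality.
For $1<p<q$,
\[
\int_\R|p_N'|^p\le\E^\phi\Big[\1_A\int_{-1}^1\Big|\partial_\varepsilon\frac{\rho W\Psi_\varepsilon}{\zeta'}\Big|^p(\zeta')^{1-p}\,\d\varepsilon\Big]\le C .
\]

\step{3}{Identification}
We also have
\[
\int_\R(1+w^2)|p_N(w)|\,\d w\le C\,\E^\phi\big[e^{-NR(\pi^N)}(1+|\zeta^N|^2)\big]\le C .
\]
So the $p_{N,\lambda}$ are uniformly H\"older continuous with uniformly small tails, and they lie in a compact subset of $L^1\cap L^\infty$.
By Proposition \ref{pro:clt}, they converge weakly, uniformly in $\lambda$. By compactness, they converge in norm, uniformly in $\lambda$.
For $\Psi=1$, the limit is $c(F_\lambda)$ times the law of $\zeta^\lambda$ and is uniformly bounded. This bounds $\mathsf v_\lambda$ from below, and the formula for $p_\lambda$ follows from \eqref{eq:clt}.
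\end{proof}

\section{Reduction to finite dimension}

\subsection{Perturbation of a convex problem}\label{sec:cont}

The next result produces stable families.

\begin{proposition}\label{pro:cont}
Let $M>0$, $K\ge0$ and $\eta>0$ satisfy $4K\eta^2\le1$, and let $\Pi$ be given by Lemma \ref{lem:conc} for $(M+1,\eta)$.
Let $(\mu^*,\phi^*)$ be a critical pair for $F^*$ with $\sup_t|\phi^*_t|_r\le M$. Assume that, for all flows $\mu,\mu'$,
\begin{equation}\label{eq:convex}
\Rem_\mu(F^*+\J^{\phi^*})(\mu')\ge-K\|(\mathrm{Id}-\Pi)(\mu'-\mu)\|_\HH^2 .
\end{equation}
Then, for every observable $G$, there exists $\lambda_0>0$ such that $F^*+\lambda G$ has a critical pair $(\mu,\phi)$ for $|\lambda|\le\lambda_0$.
The flow $\mu$ is a non-degenerate minimiser of $\I+F^*+\lambda G$, and
\[
\sup_t|\phi_t-\phi^*_t|_k\le C_k|\lambda|\ \text{ for all }k,\qquad\sup_N\E^\phi\big[e^{-2NR(\pi^N)}\big]\le2 .
\]
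The constants $\lambda_0$ and $C_k$ are uniform when $(F^*,\phi^*,G)$ ranges over a bounded family.
\end{proposition}

\begin{proof}
Let $U:=F^*+\lambda G+\J^{\phi^*}$ and $F_{(\theta)}:=\theta U-\J^{\phi^*}$ for $\theta\in[0,1]$, so that $F_{(1)}=F^*+\lambda G$.
Let $\mathbb B$ be the closed ball of radius $\varrho\le1$ around $\phi^*$ in $\mathcal C([0,T],\mathcal C^r)$.

\step{1}{Critical pairs in $\mathbb B$ are minimisers}
Let $(\mu,\phi)$ be critical for $F_{(\theta)}$, with $\phi\in\mathbb B$. Its remainder is $R=\theta\,\Rem_\mu U+\Rem_\mu(\J^\phi-\J^{\phi^*})$.
By \eqref{eq:convex}, \eqref{eq:taylor} and \eqref{eq:remJ}, with $\Delta=\mu'-\mu$,
\[
R(\mu')\ge-K\|(\mathrm{Id}-\Pi)\Delta\|_\HH^2-C(\varrho+|\lambda|)\|\Delta\|_\HH^2 .
\]
We fix $\varrho$ small enough, and we assume $|\lambda|\le\varrho$.
Lemma \ref{lem:conc}-(i) and the Cauchy--Schwarz inequality then give $\E^\phi[e^{-2NR(\pi^N)}]\le2$, while Lemma \ref{lem:conc}-(ii) gives $R\ge-\frac12\I^\phi$.
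By \eqref{eq:key}, there is $\kappa>0$ such that
\begin{equation}\label{eq:growth}
(\I+F_{(\theta)})(\mu')-(\I+F_{(\theta)})(\mu)\ge\tfrac12\I^\phi(\mu')\ge\kappa\|\mu'-\mu\|_\HH^2 .
\end{equation}
The pair $(\mu^*,\phi^*)$ is critical for $F_{(\theta)}-\theta\lambda G$, so it satisfies the same inequality for this observable. Adding the two inequalities,
\[
2\kappa\|\mu-\mu^*\|_\HH^2\le\theta\lambda[G(\mu^*)-G(\mu)]\le C|\lambda|\,\|\mu-\mu^*\|_\HH .
\]
Thus $\|\mu-\mu^*\|_\HH\le C|\lambda|$. Since $U'(\mu^*)=\lambda G'(\mu^*)$, \eqref{eq:taylor} yields
\begin{equation}\label{eq:Uprime}
\int|U'_t(\mu)|_k\,\varpi(\d t)\le C_k|\lambda| .
\end{equation}

\step{2}{Homotopy}
For $\phi\in\mathbb B$, the McKean--Vlasov flow $\mu:=\mu^\phi$ is well defined and depends continuously on $\phi$.
For $\theta,\theta'\in[0,1]$, let $\tilde\phi=\mathcal T_{\theta,\theta'}(\phi)$ solve
\[
\partial_t\tilde\phi_t+\mathsf h_{\mu_t}(\tilde\phi_t)=\partial_t\phi^*_t+\mathsf h_{\mu_t}(\phi^*_t)+\theta'\big[\mathsf N_{\mu_t}(\phi^*_t)-\mathsf N_{\mu_t}(\phi_t)\big]+\theta U'_t(\mu),\qquad\tilde\phi_T=\phi^*_T-\theta U'_T(\mu).
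\]
We have $|\mathsf N_m(\phi^*_t)-\mathsf N_m(\phi_t)|_k\le C_k|\phi_t-\phi^*_t|_2$, so the right-hand side is bounded in every $\mathcal C^k$.
By Lemma \ref{lem:back}, $\tilde\phi$ exists and stays in a bounded family of potentials.
The map $\mathcal T$ is thus compact. It is continuous, by compactness and uniqueness for this equation.
The map $\mathcal T_{0,0}$ is constant, equal to $\phi^*$.
By \eqref{eq:adjoint}, a fixed point of $\mathcal T_{\theta,1}$ gives a critical pair for $F_{(\theta)}$.

Let $(\theta,\theta')$ go from $(0,0)$ to $(0,1)$ and then to $(1,1)$ along straight lines, and let $\phi\in\mathbb B$ be a fixed point.
The difference $\chi:=\phi-\phi^*$ solves a linear backward equation with generator $\A_{\mu_t}+\frac12a\nabla(\phi_t+\phi^*_t)\cdot\nabla$. For $k\ge2$, Lemma \ref{lem:back} gives
\[
|\chi_t|_k\le C_k\int_t^T|\chi_{t'}|_2\,\d t'+C_k\theta\int|U'_{t'}(\mu)|_k\,\varpi(\d t').
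\]
Either $\theta=0$, or $\theta'=1$ and \eqref{eq:Uprime} applies. In both cases, Gronwall's lemma gives $\sup_t|\chi_t|_k\le C_k|\lambda|$.
For small $\lambda$, there is therefore no fixed point on $\partial\mathbb B$.
By homotopy invariance of the Leray--Schauder degree \cite[Section 8]{Dei}, $\mathcal T_{1,1}$ has a fixed point in $\mathbb B$. Step 1 gives its remaining properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mult}-(ii)]
Apply Proposition \ref{pro:cont} with $F^*=0$, $(\mu^*,\phi^*)=(\bar\mu,0)$ and $K=0$.
\end{proof}

\subsection{Proof of the sharp asymptotics}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:cramer}]
Proposition \ref{pro:cont} with $F^*=0$ gives a stable family for $F_\lambda=-\lambda G$ on a small interval around $0$, and each $\mu_\lambda$ is the unique minimiser of $\I-\lambda G$.
As $\lambda\to0$, $(\mu_\lambda,\phi_\lambda)$ tends to $(\bar\mu,0)$. Shrinking the interval, $\gamma(G'(\mu_\lambda))$ is thus bounded away from $0$.
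Propositions \ref{pro:clt} and \ref{pro:llt} with $\bar G=G$ show that $\mathsf p$ is $\mathcal C^2$, with $\mathsf p'(\lambda)=G(\mu_\lambda)$ and $\mathsf p''(\lambda)=\mathsf v_\lambda>0$. They also give the properties of $c(-\lambda G)$, since $\Q=0$ at $\lambda=0$.

For $\lambda\ge0$ and $y=G(\mu_\lambda)$, the flow $\mu_\lambda$ minimises $\I$ on $\{G\ge y\}$. By \eqref{eq:key},
\[
\P(G(\pi^N)\ge y)=e^{-N\I(\mu_\lambda)}\,\E^{\phi_\lambda}\big[e^{-NR_\lambda(\pi^N)}e^{-\lambda\sqrt N\zeta^N}\1_{\zeta^N\ge0}\big].
\]
By Proposition \ref{pro:llt} with $\Psi=1$, the last expectation equals
\[
\int_0^\infty e^{-\lambda\sqrt Nw}p_\lambda(w)\,\d w=c(-\lambda G)\,\mathsf T\big(\lambda\sqrt{N\mathsf v_\lambda}\big),
\]
up to a uniform error $O(N^{-1})+o\big(\min\{1,(\lambda\sqrt N)^{-1}\}\big)$.
The main term is at least a constant multiple of $\min\{1,(\lambda\sqrt N)^{-1}\}$, so the error is negligible.
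\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:laplace}]
\step{1}{Choice of the parameters}
Since $F$ is regular, there are $M$ and $K\ge1$ such that the multipliers $\phi^*$ of all $\mu^*\in\mathcal M$ satisfy $\sup_t|\phi^*_t|_r\le M$ and
\[
\Rem_\mu(F+\J^{\phi^*})(\mu')\ge-K\|\mu'-\mu\|_\HH^2\quad\text{for all flows }\mu,\mu'.
\]
We then take $\eta:=(4K)^{-1/2}$, and $\Pi$ as in Proposition \ref{pro:cont}.

For $z^*:=\Pi\mu^*$, the pair $(\mu^*,\phi^*)$ is critical for $F^{z^*}$.
The penalty adds $K|\Pi(\mu'-\mu)|^2$ to Taylor remainders, so $F^{z^*}$ satisfies \eqref{eq:convex}.
Up to a constant, $F^z-F^{z^*}$ is the linear observable $\mu\mapsto-2K(z-z^*)\cdot\Pi\mu$.
Proposition \ref{pro:cont} thus provides $\varepsilon>0$ such that, for $O:=\{z:\mathrm{dist}(z,\Pi\mathcal M)<\varepsilon\}$ and $z\in\overline O$, the functional $\I+F^z$ has a unique minimiser $\mu_z$, with a multiplier.
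These pairs form a stable family for the observables $F^z-K|z|^2$, which are affine in $z$.
Proposition \ref{pro:clt} gives item (i). With \eqref{eq:key}, it also gives
\begin{equation}\label{eq:unifz}
\E\big[e^{-NF^z(\pi^N)}\big]=[1+o(1)]\,c(F^z)\,e^{-N\Lambda(z)}\quad\text{uniformly in }z\in\overline O .
\end{equation}

\step{2}{Gaussian insertion}
By Fubini's theorem,
\[
\E\big[e^{-NF(\pi^N)}\big]=\Big(\frac{NK}\pi\Big)^{n/2}\int_{\R^n}\E\big[e^{-NF^z(\pi^N)}\big]\,\d z .
\]
The contribution of $O$ is given by \eqref{eq:unifz}. It is at least $C^{-1}e^{-N\min\Lambda}$, because $\Lambda(z)\le\min\Lambda+K|z-z^*|^2$.
The contribution of $O^c$ is at most
\[
2^{n/2}\,\E\exp\Big[-NF(\pi^N)-\tfrac{NK}2\,\mathrm{dist}(\Pi\pi^N,O^c)^2\Big].
\]
The functional $\I+F+\frac K2\mathrm{dist}(\Pi\,\cdot,O^c)^2$ reaches its minimum. This minimum exceeds $\min\Lambda$, since $\Pi\mathcal M\subset O$.
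By Lemma \ref{lem:action}-(ii), the contribution of $O^c$ is thus exponentially smaller than that of $O$. This proves (ii).

Under $\P_F$, the density of $Z^N$ is proportional to $\E[e^{-NF^z(\pi^N)}]$, and the law of the particles given $Z^N=z$ is $\P_{F^z}$.
Item (iii) follows from the above estimates, \eqref{eq:key} and \eqref{eq:clt}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:BR}]
Let $\phi$ be the multiplier, and $\Lambda_*:=(\I+F)(\mu)$.
The remainder $R$ is an observable, with $R'(\mu)=0$ and $|R(\mu')|\le C\|\mu'-\mu\|_\HH^2$.
For $q>1$ close to $1$, set $\hat F:=F+(q-1)R$. Then $\mu$ is a non-degenerate minimiser of $\I+\hat F$, with the same multiplier and the same minimum $\Lambda_*$.
In particular $\hat F$ is regular, and its reduced action satisfies $\hat\Lambda(z)\ge\Lambda_*+\kappa'|z-\Pi\mu|^2$ for some $\kappa'>0$.
By \eqref{eq:girs} and Theorem \ref{thm:laplace} applied to $\hat F$,
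\[
\E^\phi\big[e^{-qNR(\pi^N)}\big]=e^{N\Lambda_*}\,\E\big[e^{-N\hat F(\pi^N)}\big]\le CN^{n/2}\int_{\R^n}e^{-N\kappa'|z-\Pi\mu|^2}\,\d z\le C .
\]
The single pair $(\mu,\phi)$ is thus a stable family, and (i) follows from \eqref{eq:key} and Proposition \ref{pro:clt}.

Now let $F=\Phi\circ G$. Since $\Phi$ decreases, $\mu$ minimises $\I$ on $\{G\ge y\}$.
For bounded Lipschitz $\Psi$, \eqref{eq:key} gives
\[
\E\big[\Psi(\xi^N)\1_{G(\pi^N)\ge y}\big]=e^{-N\I(\mu)}\,\E^\phi\big[e^{-NR(\pi^N)}\Psi(\xi^N)\varphi_N(\zeta^N)\big],
\]
where $\zeta^N:=\sqrt N[G(\pi^N)-y]$ and
\[
\varphi_N(w):=\exp\big[N\Phi(y+w/\sqrt N)-N\Phi(y)\big]\,\1_{0\le w\le\sqrt N(1+\sup G-y)} .
\]
We have $\varphi_N(w)\le e^{-\lambda'\sqrt Nw}\1_{w\ge0}$ for some $\lambda'>0$, and $\varphi_N(w/\sqrt N)\to e^{-\lambda w}$ for $w\ge0$.
By Proposition \ref{pro:llt} and dominated convergence, $\mathsf v>0$ and
\[
\sqrt N\,e^{N\I(\mu)}\,\E\big[\Psi(\xi^N)\1_{G(\pi^N)\ge y}\big]\xrightarrow[N\to+\infty]{}\frac{c(F)}{\lambda\sqrt{2\pi\mathsf v}}\;\E\big[\Psi(\xi^F)\,\big|\,\la G'(\mu),\xi^F\ra_\varpi=0\big].
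\]
The case $\Psi=1$ is (ii), and taking ratios gives (iii).
\end{proof}

\section{Existence of multipliers}\label{sec:mult}

In this section we assume \ref{A2} and prove Theorem \ref{thm:mult}-(i).
A minimiser only comes with a square-integrable control, which is not enough to differentiate the cost. We first improve this integrability by a stopping argument.
Let $\mu$ minimise $\I+F$, so that $\I(\mu)\le2\sup|F|$. The constants below depend on $(b,\Sigma,\varsigma,T,F)$, but not on $\mu$.

Let $u$ be the optimal control of $\mu$ in \eqref{eq:action}.
The superposition principle \cite[Theorem 2.5]{Tre} states that a weakly continuous probability solution of a Fokker--Planck equation with integrable coefficients is the flow of marginals of a solution of the associated martingale problem.
We apply it after embedding $\T^d$ in $\R^{2d}$.
On a filtered space satisfying the usual conditions, this gives a Brownian motion $B$ and a process $X$ with $\mathcal L(X_t)=\mu_t$ and
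\begin{equation}\label{eq:ctrl}
\d X_t=\big[b(X_t,\mu_t)+\Sigma(\mu_t)\alpha_t\big]\d t+\sigma(X_t,\mu_t)\,\d B_t,\qquad\alpha_t:=\varsigma(X_t,\mu_t)u_t(X_t).
\end{equation}
With $L(x,\alpha,m):=\frac12|\varsigma^{-1}(x,m)\alpha|^2$, we have
\[
\I(\mu)=H(\mu_0|\nu)+\E\int_0^TL(X_t,\alpha_t,\mu_t)\,\d t .
\]
Conversely, for any progressively measurable square-integrable $\alpha$, the McKean--Vlasov equation \eqref{eq:ctrl} is well-posed by Picard iteration. It\^o's formula shows that the action of its flow is at most the above cost.
The same holds for a mixture of two controlled populations.
The role of \ref{A2} is that the coefficient of $\alpha$ in \eqref{eq:ctrl} does not depend on $X$.
Differences of processes are taken between their lifts to $\R^d$.

\begin{lemma}[Integrability of the control]\label{lem:bmo}
For every $k\ge1$, $\E\big[(\int_0^T|\alpha_t|^2\d t)^k\big]\le C_k$.
\end{lemma}

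\begin{proof}
Let $V_t:=\E[\int_t^T|\alpha_{t'}|^2\d t'\,|\,\mathcal F_t]$, taken right-continuous. For $A\ge1$, let
\[
\tau:=\inf\{t:V_t>A\}\wedge T,\qquad\varepsilon:=\P(\tau<T).
\]
Then
\begin{equation}\label{eq:energy}
\E\int_\tau^T|\alpha_t|^2\d t\ge A\varepsilon,\qquad
\E\Big[\Big(\int_0^\tau|\alpha_t|^2\d t\Big)^2\Big]\le2\,\E\int_0^\tau|\alpha_t|^2V_t\,\d t\le CA .
\end{equation}
Let $X'$ solve the McKean--Vlasov equation with the control $\alpha_t\1_{t<\tau}$, the same $X_0$ and the same $B$. Let $\mu'$ be its flow.
Setting $D_t:=X'_{t\wedge\tau}-X_{t\wedge\tau}$, we have $w_t:=W_1(\mu'_t,\mu_t)\le\E|D_t|+C\varepsilon$.
The BDG inequality, the Cauchy--Schwarz inequality and $\E\int|\alpha|^2\le C$ give
\[
\E\sup_{t'\le t}|D_{t'}|^2\le C\int_0^t\big[\E|D_{t'}|^2+w_{t'}^2\big]\d t' .
\]
By Gronwall's lemma, $\sup_tw_t$ and the $L^2$ norm of $\sup_t|D_t|$ are at most $C\varepsilon$.

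Before $\tau$, the running cost changes by at most $C|\alpha_t|^2(|D_t|+w_t)$. After $\tau$, it drops to $0$.
By minimality of $\mu$, \eqref{eq:energy} and the Cauchy--Schwarz inequality,
\[
0\le(\I+F)(\mu')-(\I+F)(\mu)\le\varepsilon\big[C(1+\sqrt A)-C^{-1}A\big].
\]
For a large enough $A$, this forces $\varepsilon=0$, so that $V\le A$ almost surely.
Conditioning successively in the iterated integral then gives $\E[(\int_0^T|\alpha_t|^2\d t)^k]\le k!\,A^k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mult}-(i)]
\step{1}{Adjoint process}
Let
\[
\mathsf k(x,\alpha,m,y,z):=L(x,\alpha,m)+y\cdot[b(x,m)+\Sigma(m)\alpha]+z:\sigma(x,m).
\]
We look for $(Y,Z)$ and a martingale $\mathsf m$ orthogonal to $B$ such that
\begin{equation}\label{eq:bsde}
\begin{gathered}
-\d Y_t=\big[\nabla_x\mathsf k_t+\nabla S_t(X_t)\big]\d t-Z_t\,\d B_t-\d\mathsf m_t,\qquad Y_T=\nabla F'_T(\mu)(X_T),\\
S_t(x):=F'_t(\mu)(x)+\E\big[\delta_m\mathsf k_t(x)\big],
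\end{gathered}
\end{equation}
where the index $t$ on $\mathsf k$ denotes evaluation at $(X_t,\alpha_t,\mu_t,Y_t,Z_t)$.

The driver is affine in $(Y,Z)$.
Its free term is bounded by $C[1+|\alpha_t|^2+\E|\alpha_t|^2]$, whose time integral is bounded in $L^2$ by Lemma \ref{lem:bmo}.
Its linear part is bounded by
\[
C\big[|Y_t|+|Z_t|+(1+\|\alpha_t\|_{L^2})\|Y_t\|_{L^2}+\|Z_t\|_{L^2}\big].
\]
The usual Picard iteration for backward equations in a general filtration \cite[Section 5]{EPQ} therefore contracts on time intervals of a fixed length.
It gives a unique solution, with $\E\sup_t|Y_t|^2+\E\int|Z_t|^2\d t\le C$. Consequently,
\begin{equation}\label{eq:S}
\int_0^T|S_t|_k\,\d t\le C_k\quad\text{for every }k .
\end{equation}

\step{2}{Linearised problem}
Let $\tilde X$ solve \eqref{eq:ctrl} with the flow $\mu$ frozen in the coefficients, a bounded control $\tilde\alpha$, and an initial law of finite entropy. Let $\tilde\mu$ be its flow, and
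\[
\bar J(\tilde X):=H(\tilde\mu_0|\nu)+\E\Big[\int_0^T\big\{L(\tilde X_t,\tilde\alpha_t,\mu_t)+S_t(\tilde X_t)\big\}\d t+F'_T(\mu)(\tilde X_T)\Big].
\]
We claim that $\bar J(X)\le\bar J(\tilde X)$.

For small $\varepsilon>0$, let $X^\varepsilon$ and $\tilde X^\varepsilon$ have the same initial data, noises and controls as $X$ and $\tilde X$, but the common measure argument $\mu^\varepsilon_t:=(1-\varepsilon)\mathcal L(X^\varepsilon_t)+\varepsilon\mathcal L(\tilde X^\varepsilon_t)$.
Write $\delta X:=X^\varepsilon-X$. By Gronwall's lemma and Lemma \ref{lem:bmo}, $\sup_tW_1(\mu^\varepsilon_t,\mu_t)=O(\varepsilon)$, and both $\sup_t|\delta X_t|$ and $\sup_t|\tilde X^\varepsilon_t-\tilde X_t|$ are $O(\varepsilon)$ in every $L^p$. Thus
\begin{equation}\label{eq:mix}
\la f,\mu^\varepsilon_t-\mu_t\ra=\E[\nabla f(X_t)\cdot\delta X_t]+\varepsilon\la f,\tilde\mu_t-\mu_t\ra+O(\varepsilon^2|f|_2).
\end{equation}

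Let $\mathsf k^\varepsilon_t$ and $L^\varepsilon_t$ denote $\mathsf k_t$ and $L_t:=L(X_t,\alpha_t,\mu_t)$ with $(X_t,\mu_t)$ replaced by $(X^\varepsilon_t,\mu^\varepsilon_t)$.
It\^o's formula for $Y\cdot\delta X$, followed by a Taylor expansion of $\mathsf k$, gives
\begin{align*}
\E\int_0^T[L^\varepsilon_t-L_t]\,\d t+\E[Y_T\cdot\delta X_T]
&=\E\int_0^T\big\{\mathsf k^\varepsilon_t-\mathsf k_t-[\nabla_x\mathsf k_t+\nabla S_t(X_t)]\cdot\delta X_t\big\}\d t\\
&=\int_0^T\big\{\la S_t-F'_t(\mu),\mu^\varepsilon_t-\mu_t\ra-\E[\nabla S_t(X_t)\cdot\delta X_t]\big\}\d t+O(\varepsilon^2).
\end{align*}
The Taylor remainder is indeed $O(\varepsilon^2)$, since it is bounded by
\[
C\,\E\int_0^T\big[|\alpha_t|^2+(1+|\alpha_t|)|Y_t|+|Z_t|\big]\big[|\delta X_t|^2+\varepsilon^2\big]\d t .
\]
We now expand $F(\mu^\varepsilon)$, and we use \eqref{eq:mix} with $f=S_t$ and $f=F'_T(\mu)$. This gives
\[
\E\int_0^T[L^\varepsilon_t-L_t]\,\d t+F(\mu^\varepsilon)-F(\mu)=\varepsilon\int_0^T\la S_t,\tilde\mu_t-\mu_t\ra\,\d t+\varepsilon\la F'_T(\mu),\tilde\mu_T-\mu_T\ra+O(\varepsilon^2).
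\]
By convexity of the entropy, $\I(\mu^\varepsilon)$ is at most the average of the costs of the two populations, with weights $1-\varepsilon$ and $\varepsilon$. Hence
\[
0\le(\I+F)(\mu^\varepsilon)-(\I+F)(\mu)\le\varepsilon[\bar J(\tilde X)-\bar J(X)]+O(\varepsilon^2),
\]
which proves the claim.

\step{3}{Identification}
By Lemma \ref{lem:back} and \eqref{eq:S}, the equation
\begin{equation}\label{eq:hjb}
\partial_t\phi_t+\mathsf h_{\mu_t}(\phi_t)=S_t,\qquad\phi_T=-F'_T(\mu),
\end{equation}
has a solution with $\sup_t|\phi_t|_k\le C_k$ for every $k$. It\^o's formula gives
\[
\bar J(X)=-\log\la e^{\phi_0},\nu\ra+H(\mu_0|\nu^\phi)+\frac12\E\int_0^T\big|u_t(X_t)-\sigma^\top(X_t,\mu_t)\nabla\phi_t(X_t)\big|^2\d t ,
\]
and the same formula holds for $\tilde X$.
We choose $\tilde X$ with initial law $\nu^\phi$ and the bounded feedback $\tilde\alpha=\varsigma\sigma^\top\nabla\phi$.
Step 2 then forces $\mu_0=\nu^\phi$ and $u=\sigma^\top\nabla\phi$, that is, $\mu=\mu^\phi$.

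It remains to compute $S$. We have
\begin{equation}\label{eq:env}
-\mathsf h_m(f)=\min_\alpha\big\{L(\cdot,\alpha,m)-\nabla f\cdot[b(\cdot,m)+\Sigma(m)\alpha]\big\}-\tfrac12a(\cdot,m):\nabla^2f .
\end{equation}
For $f=\phi_t$ and $m=\mu_t$, the minimum at the point $X_t$ is reached at $\alpha_t$.
We differentiate \eqref{eq:hjb} in $x$ using \eqref{eq:env}, and we apply It\^o's formula.
This shows that $(-\nabla\phi_t(X_t),-\nabla^2\phi_t(X_t)\sigma(X_t,\mu_t),0)$ solves the first line of \eqref{eq:bsde} for the given $S$. By uniqueness, it equals $(Y,Z,\mathsf m)$.
Differentiating \eqref{eq:env} in $m$ now gives $\E[\delta_m\mathsf k_t]=-\mathsf N_{\mu_t}(\phi_t)$.
Thus $S_t=F'_t(\mu)-\mathsf N_{\mu_t}(\phi_t)$, and \eqref{eq:hjb} is the equation \eqref{eq:adjoint}.
This equation also bounds $\partial_t\phi$ in every $\mathcal C^k$.
So $\phi$ is a multiplier, with bounds that do not depend on the minimiser $\mu$.
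\end{proof}

\appendix

\section{Some estimates on backward equations}

Let $\beta_t(x)$ and $\sigma_t(x)$ be continuous in $t$ and bounded in every $\mathcal C^k(\T^d)$. Let $\A_t:=\beta_t\cdot\nabla+\frac12\sigma_t\sigma_t^\top:\nabla^2$.

\begin{lemma}\label{lem:back}
Let $g$ be smooth, and let $S$ belong to $L^1([0,T],\mathcal C^k)$ for every $k$. Set $E_k(t):=|g|_k+\int_t^T|S_{t'}|_k\,\d t'$.
\begin{enumerate}
\item The equation $\partial_tf+\A_tf=S_t$, $f_T=g$, has a unique solution that is smooth in $x$ and absolutely continuous in $t$. It satisfies $|f_t|_k\le C_kE_k(t)$, where $C_k$ only depends on $T$ and the $\mathcal C^{k}$ bounds on $(\beta,\sigma)$.
\item The same holds for $\partial_t\phi+\A_t\phi+\frac12|\sigma_t^\top\nabla\phi|^2=S_t$, $\phi_T=g$, except that $|\phi_t|_k$ is bounded by a non-linear function of $E_k(0)$.
\item Equation \eqref{eq:lin} has a unique solution $\psi$. It is a potential, and it depends boundedly and continuously on $(\phi,\mu,h)$.
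\end{enumerate}
\end{lemma}

\begin{proof}
The diffusion $X^{t,x}$ generated by $\A$ is smooth in $x$, and its derivatives are bounded in every $L^p$ \cite[Section 4.6]{Kun}. No ellipticity is needed for this.
Items (i) and (ii) follow by differentiating the Feynman--Kac formulae
\[
f_t(x)=\E\Big[g(X^{t,x}_T)-\int_t^TS_{t'}(X^{t,x}_{t'})\,\d t'\Big],\qquad
e^{\phi_t(x)}=\E\exp\Big[g(X^{t,x}_T)-\int_t^TS_{t'}(X^{t,x}_{t'})\,\d t'\Big].
\]
In \eqref{eq:lin}, the operator is $\A^\phi_{t,\mu_t}$ plus a non-local term that is bounded from $\mathcal C^2$ to every $\mathcal C^k$.
Item (iii) follows from (i) by Picard iteration and Gronwall's lemma.
\end{proof}

\section{Some properties of the action}

The following facts are classical \cite{DG}. We recall the argument to show that it does not use ellipticity.

\begin{lemma}\label{lem:action}
\begin{enumerate}
\item Formula \eqref{eq:action} holds, and $\I$ has compact level sets.
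\item For every bounded continuous $\Psi$ on flows, $\limsup_NN^{-1}\log\E[e^{-N\Psi(\pi^N)}]\le-\min[\I+\Psi]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We write
\[
\J^\phi(\mu)=\big[\la\phi_0,\mu_0\ra-\log\la e^{\phi_0},\nu\ra\big]+\Big[\ell(\phi)-\frac12\int_0^T\la|\sigma^\top\nabla\phi_t|^2,\mu_t\ra\,\d t\Big],
\]
where $\ell(\phi):=\la\phi_T,\mu_T\ra-\la\phi_0,\mu_0\ra-\int_0^T\la(\partial_t+\A_{\mu_t})\phi_t,\mu_t\ra\,\d t$.
Adding $(1-t/\varepsilon)_+f$ to $\phi$ changes the second bracket by $o(1)$ as $\varepsilon\to0$, because $\mu$ is continuous. The two brackets can thus be maximised separately.
The first supremum is $H(\mu_0|\nu)$. By the Riesz representation theorem, the second is the minimum in \eqref{eq:action}.

The action is lower semi-continuous, as a supremum of continuous functions.
By \eqref{eq:action}, $|\la e_j,\mu_t-\mu_{t'}\ra|\le C_j[1+\I(\mu)^{1/2}]|t-t'|^{1/2}$. Its level sets are therefore compact.

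(ii) By \eqref{eq:girs}, $\P(\pi^N\in A)\le\exp[-N\inf_A\J^\phi]$ for every Borel set $A$ and every $\phi$.
Since the $\J^\phi$ are continuous, a covering argument gives the large deviation upper bound on compact sets with rate function $\I$.
Each $\la e_j,\pi^N_t\ra$ is the sum of a Lipschitz process and a martingale whose bracket grows at rate at most $C_j/N$, so $\pi^N$ is exponentially tight.
The bound thus extends to closed sets, and the upper bound in Varadhan's lemma concludes.
\end{proof}

\end{document}
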